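\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\con}{\mathrm{con}}
\DeclareMathOperator{\Var}{Var}

\title{Degree thresholds for spanning spheres in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

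\begin{abstract}
We prove that the relative minimum $d$-degree which forces a spanning
$(k-1)$-dimensional sphere in a large $k$-uniform hypergraph is
$1-\Theta\bigl(\sqrt{(\log k)/(k-d)}\bigr)$ whenever $k-d$ is at least a fixed
power of $k$. This answers a question of Gowers in that range, and in particular
for vertex degrees, up to the implied constant. The same estimate holds for
spanning tight components and for every closed connected triangulable manifold.
We also show that for $k\geq4$ every minimum degree condition forces spheres
asymptotically as large as the tight components that it forces.

The proofs combine an isoperimetric inequality for cutting a product space into
many pieces with an embedding argument that needs no matching condition.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in
a graph on $n\geq3$ vertices, and below this value the graph need not even be
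connected. Since a cycle is a triangulated circle, the theorem suggests a
topological problem in every dimension. A \emph{copy} of a $(k-1)$-dimensional
manifold $\cM$ in a $k$-graph $H$ is a set of edges that generates a simplicial
complex homeomorphic to $\cM$. The copy is \emph{spanning} if it uses every
vertex of $H$. A question that goes back to Gowers and, independently, Conlon
(see~\cite{GHMN,ALLR}) asks for the degree conditions that force a spanning copy
of the sphere $\bS^{k-1}$.

For $1\leq d<k$, let $\delta_d(H)$ be the least number of edges containing a set
of $d$ vertices. The \emph{threshold} $\delta_d^{\sph}(k)$ is the infimum of all
$\delta$ such that, for large $n$, every $n$-vertex $k$-graph with
$\delta_d(H)\geq\delta\binom{n-d}{k-d}$ has a spanning sphere. The most basic
obstruction is a lack of connectivity. Two edges are \emph{adjacent} if they share
$k-1$ vertices, and the connected components of this relation are the \emph{tight
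components} of $H$. A copy of a connected manifold lies in one tight component.
Hence $\delta_d^{\con}(k)\leq\delta_d^{\sph}(k)$, where $\delta_d^{\con}(k)$ is
the threshold for a tight component that covers all vertices.

For $k=3$ the thresholds are known. Georgakopoulos, Haslegrave, Montgomery, and
Narayanan~\cite{GHMN} proved that $\delta_2^{\sph}(3)=1/3$. Illingworth, Lang,
M\"uyesser, Parczyk, and Sgueglia~\cite{ILMPS} found the asymptotically optimal
condition in all uniformities for a variant of the codegree, the supported
codegree, and raised the problem for vertex degrees. Allsop, Lamaison, Lang, and
Rathke~\cite{ALLR} then showed that $\delta_1^{\con}(3)=1/2$ and
$\delta_1^{\sph}(3)=5/9$.

For general $k$ and $d$, the available upper bounds come from tight Hamilton
cycles. Write $r=k-d$. It is shown in~\cite{ALLR} that $\delta_d^{\sph}(k)$ is at
most the threshold for the Hamilton frameworks of Lang and
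Sanhueza-Matamala~\cite{LS}. That threshold is at most $1-1/(2r)$~\cite{LS}, and
Lin, Wang, Zhang, and Zhou~\cite{LWZZ} recently determined it for odd $r$ when $d$
is at least a constant multiple of $\sqrt r$. By a construction of Han and
Zhao~\cite{HZ}, no argument that also yields a tight Hamilton cycle can get below
$1-O(r^{-1/2})$. In the other direction, we know of no earlier construction
showing that $\delta_d^{\sph}(k)$ can be close to $1$.

Our main result locates both thresholds.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $k\geq4$ and
$1\leq d\leq k-2$, with $r=k-d$,
\[
1-C\sqrt{\frac{\log k}{r}}\;\leq\;\delta_d^{\con}(k)\;\leq\;\delta_d^{\sph}(k)
\;\leq\;1-c\sqrt{\frac{\log r}{r}}.
\]
The same holds if the sphere is replaced by any fixed closed connected
triangulable manifold of dimension $k-1$.
\end{theorem}

For each fixed $\eps>0$, this determines $1-\delta_d^{\sph}(k)$ up to a constant
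factor whenever $r\geq k^{\eps}$. In particular,
\[
\delta_1^{\sph}(k)=1-\Theta\Bigl(\sqrt{(\log k)/k}\Bigr).
\]
For all large $r$, spanning spheres appear strictly before tight Hamilton cycles.
In contrast to the thresholds for perfect matchings, which are bounded away from
$1$~\cite{FJ}, the thresholds for spheres tend to $1$ as soon as
$r/\log k\to\infty$.

For $k\leq3$ there is a second obstruction, a lack of space. For example, a
complete $3$-partite $3$-graph with parts of size $0.9n$, $0.05n$ and $0.05n$ is
very well connected, but by Euler's formula it has no spanning sphere. Our other
two results show that this obstruction disappears for $k\geq4$.

\begin{theorem}\label{thm:expander}
Let $k\geq4$ and $\mu>0$, and let $n$ be sufficiently large. Let $H$ be an
$n$-vertex $k$-graph with $\delta_1(H)\geq\mu n^{k-1}$. Suppose that for every set
$A$ of at most half of the edges, there are at least $\mu n|A|$ adjacent pairs
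$(e,f)$ with $e\in A$ and $f\in E(H)\setminus A$. Then $H$ contains a spanning copy
of $\bS^{k-1}$.
\end{theorem}

It was asked in~\cite{GHMN} how large a sphere is forced by a degree below the
spanning threshold. For $k\geq4$ and every $d$, this turns out to be purely a
question about connectivity.

\begin{theorem}\label{thm:transfer}
Let $k\geq4$, $1\leq d<k$, $\delta\in[0,1]$ and $0<\mu<\lambda\leq1$. Suppose that,
for all large $n$, every $n$-vertex $k$-graph with
$\delta_d(H)\geq\delta\binom{n-d}{k-d}$ has a tight component on at least
$\lambda n$ vertices. Then, for all large $n$, every $n$-vertex $k$-graph with
$\delta_d(H)\geq(\delta+\mu)\binom{n-d}{k-d}$ contains a copy of $\bS^{k-1}$ on at
least $(\lambda-\mu)n$ vertices.
\end{theorem}

For instance, Di Braccio, Hearn, Lada, Neve, and Zhang~\cite{DHLNZ} proved that
codegree $\lfloor n/4\rfloor$ forces a spanning tight component in a $4$-graph. So
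codegree $n/4+o(n)$ forces a $3$-sphere on $n-o(n)$ vertices.

\subsection{Proof outline}

The approach through tight cycles selects a dominant component in the link of each
$d$-set and shows that these choices are compatible. At the degrees of
Theorem~\ref{thm:main}, every component of a link may contain a vanishing
proportion of its edges as $r\to\infty$, and there is no canonical choice.

\subsubsection*{Connectivity}
Suppose that each link misses at most an $\eta$-fraction of the $r$-sets. A
component of density $2\eta$ in one link then meets every other link, and this is
enough for it to reach every vertex. We prove that such a component exists when
$\eta$ is a small multiple of $\sqrt{(\log r)/r}$. As in~\cite{LWZZ}, we view the
link as a subset of a Hamming graph. It does not suffice to add up isoperimetric
estimates for the individual components, since one missing $r$-set may border $r$
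of them. Instead, we estimate in two ways the probability that two correlated
random points lie in the same component.

\subsubsection*{Allocation}
As in~\cite{ILMPS}, we build spheres inside complete partite subgraphs and glue
them along facets into a chain. For $k\geq4$ we use a piece with $O(m)$ compulsory
vertices which can take in any subset of about $m^2$ optional vertices. So the
compulsory vertices of the whole chain form a small set, and the chain can be
found greedily. The pieces are joined by sequences of octahedra, which we find by
applying the Regularity Lemma for graphs to an auxiliary graph on the $k$-sets.

\subsection{Open problems}

\subsubsection*{Exact bounds}
We do not determine the constant in Theorem~\ref{thm:main}. Does
$(1-\delta_1^{\sph}(k))\sqrt{k/\log k}$ converge? The first open value for vertex
degrees is $\delta_1^{\sph}(4)$.

\subsubsection*{Degrees close to the codegree}
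When $r=k^{o(1)}$, our two estimates for $1-\delta_d^{\sph}(k)$ no longer match,
and for $r=O(\log k)$ the construction gives nothing. Does
$\delta_{k-r}^{\sph}(k)$ tend to $1$ as $r\to\infty$, uniformly in $k$?

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} states two key lemmata, derives the theorems from them
and gives the lower bound construction. Section~\ref{sec:tools} lists the standard
results that we need. The first key lemma is proved in
Section~\ref{sec:components}, and the second in Sections~\ref{sec:geometry}
and~\ref{sec:allocation}.

\section{Preliminaries, key lemmata, and proofs of the main results}
\label{sec:prelim}

\subsection{Notation and definitions}

Logarithms are natural, and $x\ll y$ means that $x$ is sufficiently small in terms
of $y$. A \emph{manifold} is always closed, connected, triangulable and of
dimension $k-1$. The \emph{link} of a vertex $v$ in a $k$-graph $H$ consists of
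the $(k-1)$-sets $S$ with $S\cup\{v\}\in E(H)$. A $k$-tuple is said to belong to a
set of edges if its entries form one of these edges.

For a finite non-empty set $\Omega$, the \emph{Hamming graph} on $\Omega^r$ joins
two points if they differ in exactly one coordinate. The \emph{components} of a
set $A\subseteq\Omega^r$ are those of the subgraph it induces, and its
\emph{density} is $|A|/|\Omega|^r$.

Let $H$ be an $n$-vertex $k$-graph, and suppose that the $(k-1)$-subsets of $V(H)$
are coloured with $0,1,\dots,q$. For $a\in[q]$, let $H_a$ be the set of edges all
of whose $(k-1)$-subsets have colour $a$, and let $H_0$ be the set of all
remaining edges. Note that
\begin{equation}\label{eq:separate}
\text{no edge of $H_a$ is adjacent to an edge of $H_b$ for distinct $a,b\in[q]$.}
\end{equation}
Let $V_a(\beta)$ be the set of vertices whose link contains at least
$\beta n^{k-1}$ sets of colour $a$.

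\subsection{Key lemmata}

The first lemma supplies connectivity.

\begin{lemma}[Large component]\label{lem:component}
There is an absolute constant $c_0>0$ such that the following holds for all
$r\geq2$ and $\eta=c_0\sqrt{(\log r)/r}$. If $Z\subseteq\Omega^r$ has density at
most $\eta$, then $\Omega^r\setminus Z$ has a component of density at least
$2\eta$.
\end{lemma}

The case $\Omega=\{0,1\}$ concerns the \emph{integrity} of the hypercube, which is
the minimum over $Z$ of $|Z|$ plus the order of a largest remaining component. The
lemma shows that the upper bound $O(2^r\sqrt{(\log r)/r})$ of Balogh,
M\'esz\'aros, and Wagner~\cite{BMW} has the right order.

The second lemma turns connectivity into spheres. It makes no assumption on the
degrees of $H$.

\begin{lemma}[Allocation]\label{lem:allocation}
For all $k\geq4$ and $\eps>0$ there is $q$ such that the following holds for every
$\beta>0$, every manifold $\cM$ and all sufficiently large $n$. For every
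$n$-vertex $k$-graph $H$, the $(k-1)$-subsets of $V(H)$ can be coloured with
$0,1,\dots,q$ so that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|H_0|\leq\eps n^k$, and
\item for every $a\in[q]$ with $V_a(\beta)\neq\varnothing$, some copy of $\cM$ in
$H$ covers $V_a(\beta)$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is Proposition~\ref{prop:construction} below. The second
holds because a copy of a manifold lies in one tight component. For the third, let
$\eta$ be as in Lemma~\ref{lem:component}, fix a manifold $\cM$, and let $H$ be a
$k$-graph on a large $n$-set $V$ with $\delta_d(H)\geq(1-\eta/3)\binom{n-d}{r}$.
Apply Lemma~\ref{lem:allocation} with $\eps=\eta/(8\,k!)$ and
$\beta=\eta/(3q\,k!)$. It suffices to find $a\in[q]$ with $V_a(\beta)=V$.

As $n$ is large, every $x\in V^d$ with distinct entries satisfies
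\begin{equation}\label{eq:degree}
|\{y\in V^r\colon (x,y)\notin E(H)\}|\leq\eta n^r/2.
\end{equation}
At most $\eta n^k/8$ tuples belong to $H_0$. So at most a quarter of all $x\in V^d$
have more than $\eta n^r/2$ extensions to a tuple in $H_0$. Hence, for at least
half of all $x\in V^d$, the set
\[
Z_x=\{y\in V^r\colon(x,y)\notin H_1\cup\dots\cup H_q\}
\]
has density at most $\eta$. For these $x$, Lemma~\ref{lem:component} gives a
component of $V^r\setminus Z_x$ of density at least $2\eta$.
By~\eqref{eq:separate}, the corresponding edges all lie in the same $H_a$. So
there are $a\in[q]$ and at least $n^d/(2q)$ tuples $x$, each of which has at least
$2\eta n^r$ extensions in $H_a$.

Let $v\in V$. At least $n^d/(3q)$ of these tuples $x=(x_1,\dots,x_d)$ avoid $v$.
For each of them, \eqref{eq:degree} applied to $(v,x_2,\dots,x_d)$ leaves at least
$\eta n^r$ choices of $y$ with $(x,y)\in H_a$ and $(v,x_2,\dots,x_d,y)\in E(H)$.
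For such $x$ and $y$, the set $\{x_2,\dots,x_d,y_1,\dots,y_r\}$ has colour $a$ and
lies in the link of $v$. Each set arises at most $(k-1)!\,n$ times. Therefore
$v\in V_a(\beta)$, and the theorem holds with $c=c_0/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Apply Lemma~\ref{lem:allocation} with $\eps\ll\mu,1/k$ and $\beta=\mu^2/2$, and
put $\theta=k\eps/\mu$. Let $A$ be a union of some of $H_1,\dots,H_q$.
By~\eqref{eq:separate}, every adjacent pair leaving $A$ ends in $H_0$, so there
are at most $k\eps n^{k+1}$ such pairs. Thus $|A|\leq\theta n^k$ or
$|A|>|E(H)|/2$. Now $|E(H)|\geq\mu n^k/k$, which is much larger than $\theta n^k$.
If every $H_a$ had at most $\theta n^k$ edges, then some union would have size in
$(\theta n^k,2\theta n^k]$, which is impossible. So we may assume that
$|H_1|>|E(H)|/2$. Then $|H_2\cup\dots\cup H_q|\leq\theta n^k$, and at most
$2\theta n^k$ edges lie outside $H_1$.

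Let $v$ be a vertex, and apply the hypothesis to the set of edges containing $v$.
We obtain at least $\mu^2n^k$ adjacent pairs $(e,f)$ with $v\in e\setminus f$.
Each $f$ is in at most $k$ of them, so at least $\mu^2n^k/2$ have $f\in H_1$. For
these pairs, $e\setminus\{v\}=e\cap f$ has colour $1$. Each $e$ is in at most $n$
pairs, so $v\in V_1(\beta)$. Lemma~\ref{lem:allocation}(ii) now gives a spanning
sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Choose $\eps\ll1/s\ll\mu,1/k$, with $s$ so large that the hypothesis applies to
$s$-vertex $k$-graphs. Let $H$ be a large $k$-graph satisfying the second degree
condition, and apply Lemma~\ref{lem:allocation} with $\beta=\eps/q$. We are done
unless $|V_a(\beta)|<(\lambda-\mu)n$ for all $a\in[q]$, so assume this. Call an
edge \emph{bad} if it lies in $H_0$, or if it lies in some $H_a$ with $a\in[q]$ but
is not contained in $V_a(\beta)$. There are at most
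$(\eps+q\beta)n^k=2\eps n^k$ bad edges.

Choose vertices $v_1,\dots,v_s$ independently and uniformly, and let $S$ be the
set they form. With probability at least $3/4$, they are distinct and span no bad
edge. We now use the bounded differences inequality~\cite{McD} twice. Given any
$d$ of the $v_i$, with distinct values, the probability that fewer than
$\delta\binom{s-d}{k-d}$ sets of $k-d$ other indices complete them to an edge is
$e^{-\Omega(s)}$. Given any $k$ of the $v_i$ that form an edge of some $H_a$ with
$a\in[q]$, the probability that $|S\cap V_a(\beta)|\geq\lambda s$ is
$e^{-\Omega(s)}$. The implied constants depend only on $k$ and $\mu$.

By a union bound over at most $2s^k$ index sets, there is an $s$-set $S$ that
spans no bad edge and for which none of these events occurs. Then
$\delta_d(H[S])\geq\delta\binom{s-d}{k-d}$. Each tight component of $H[S]$ lies in
a single $H_a$ with $a\in[q]$, so its vertices lie in $S\cap V_a(\beta)$ and number
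fewer than $\lambda s$. This contradicts the hypothesis.
\end{proof}

\subsection{Lower bound constructions}

Han and Zhao~\cite{HZ} disconnect a complete $k$-graph by deleting the edges that
meet a fixed set in a given number of vertices. We cut it into many pieces by
carving out random balls, a standard way of partitioning metric spaces~\cite{CKR};
compare also the construction for the hypercube in~\cite{BMW}. As
in~\cite{ALLR}, exceptional vertices then stop the pieces from being spanning.

\begin{proposition}\label{prop:construction}
There is an absolute constant $C$ such that
$\delta_d^{\con}(k)\geq1-C\sqrt{(\log k)/r}$ for all $1\leq d<k$, where $r=k-d$.
\end{proposition}

\begin{proof}
We may assume that $r/\log k$ exceeds a large absolute constant. Put
\[
t=\lceil5\log k\rceil,\qquad \rho=\lfloor\sqrt{rt}/200\rfloor,\qquad
\eta=3t/\rho+1/k.
\]
Then $\eta=O(\sqrt{(\log k)/r})$ and $\eta\leq1/4$. An $\ell_1$-ball of radius
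$\rho$ in $\bZ^t$ has $b_\rho=\sum_i2^i\binom ti\binom\rho i$ points. Since
$\binom{\rho-1}{i}=(1-i/\rho)\binom\rho i$ and
$\sum_i\binom ti\binom\rho i=\binom{\rho+t}{t}$, we have
\begin{equation}\label{eq:ball}
b_{\rho-2}\geq(1-3t/\rho)\,b_\rho\qquad\text{and}\qquad
b_\rho\leq(4e\rho/t)^t.
\end{equation}

\emph{The hypergraph.}
Partition the $n$ vertices into a set $U$ of size $k^2$ and sets $P_0,\dots,P_t$
whose sizes differ by at most one. The \emph{type} of a set $S$ of at most $k$
vertices is $y(S)=(|S\cap P_i|)_{i\in[t]}\in\{0,\dots,k\}^t$. For $j=1,2,\dots$,
choose $z_j\in\{-\rho,\dots,k+\rho\}^t$ and $u_j\in U$ uniformly and
independently. For $y\in\{0,\dots,k\}^t$, let $j(y)$ be the least $j$ with
$\|y-z_j\|_1\leq\rho$, which exists almost surely. A $k$-set $e$ with $j(y(e))=j$
is an edge of $H$ if and only if
\[
\|y(e)-z_j\|_1\leq\rho-2\qquad\text{and}\qquad u_j\notin e.
\]
Adjacent edges $e,f$ satisfy $\|y(e)-y(f)\|_1\leq2$. Hence
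$j(y(f))\leq j(y(e))$, and equality holds by symmetry. So all edges of a tight
component have the same index $j$, and they all avoid $u_j$. Thus $H$ has no
spanning tight component.

\emph{Balls have small probability.}
Throw $r$ points independently and uniformly into boxes $0,\dots,t$, and let
$Y\in\bZ^t$ list the numbers of points in boxes $1,\dots,t$. The $t+1$ box counts
are distributed as independent Poisson variables of mean $r/(t+1)$, conditioned on
having sum $r$. By Stirling's formula, the condition has probability at least
$1/(e\sqrt r)$, and a Poisson variable of mean $\nu$ takes each value with
probability at most $\nu^{-1/2}$. Therefore
\[
\Prob(Y=y)\leq e\sqrt r\,\Bigl(\frac{t+1}{r}\Bigr)^{(t+1)/2}
\leq\bigl(6\sqrt{t/r}\bigr)^t
\]
for every $y$. By~\eqref{eq:ball}, the probability that $Y$ lies in any given ball
of radius $\rho$ is at most $(24e\rho/\sqrt{rt})^t\leq e^{-t}\leq k^{-5}$.

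\emph{The degrees.}
Fix a $d$-set $D$, and put $I=D\cap U$ and $Y'=y(D)+Y$. Taking probabilities over
$Y$ only, let $p_j=\Prob(j(Y')=j)$. Let $w_j$ be the probability that $j(Y')=j$
and that, in addition, $\|Y'-z_j\|_1\geq\rho-1$ or $u_j\in I$. As $n\to\infty$,
the degree of $D$ is $(1-\sum_jw_j+o(1))\binom{n-d}{r}$.

Now regard $p_j$ and $w_j$ as random variables, and put $\theta=k^5$. We always
have $0\leq w_j\leq p_j\leq1/\theta$ and $\sum_jp_j\leq1$. Let $\Exp_j$ denote
expectation given the choices before step $j$. Consider a point $y$ that is not in
an earlier ball. Given that $\|y-z_j\|_1\leq\rho$, the centre $z_j$ is uniform in
the ball around $y$. So~\eqref{eq:ball} and $|I|/|U|\leq1/k$ give
$\Exp_jw_j\leq\eta\,\Exp_jp_j$. Since $e^{x-x'}\leq1+2x-x'/2$ for $x,x'\in[0,1]$,
\[
\Exp_j\exp(\theta w_j-4\eta\theta p_j)
\leq1+2\theta\,\Exp_jw_j-2\eta\theta\,\Exp_jp_j\leq1.
\]
It follows that $\Exp\exp(\theta\sum_jw_j)\leq e^{4\eta\theta}$, and hence
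$\Prob(\sum_jw_j>5\eta)\leq e^{-\eta\theta}\leq e^{-k^4}$.

The $w_j$ depend on $D$ only through $(y(D),I)$, and there are at most
$(k^2+t+1)^k<e^{k^4}$ such pairs. So some choice of the $z_j$ and $u_j$,
independent of $n$, gives $\delta_d(H)\geq(1-5\eta-o(1))\binom{n-d}{r}$.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{Product spaces}

The following is a well-known consequence of Harper's theorem~\cite{Harper}; see
also~\cite{CEK}.

\begin{lemma}\label{lem:harper}
There is an absolute constant $K$ such that every $A\subseteq\{0,1\}^t$ of density
at most $1/2$ has at least $|A|/(K\sqrt t)$ neighbours outside $A$.
\end{lemma}

We write $X_R$ for the restriction of a tuple $X$ to the coordinates in $R$. The
next statement is Parseval's identity for the Efron--Stein decomposition;
see~\cite[Section~8.3]{OD}.

\begin{lemma}\label{lem:efron}
Let $X$ be uniform in $\Omega^r$ and let $f\colon\Omega^r\to\mathbb R$. There are
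numbers $w_T\geq0$, for $T\subseteq[r]$, such that
$\Exp\bigl[\Exp[f(X)\mid X_R]^2\bigr]=\sum_{T\subseteq R}w_T$ for all
$R\subseteq[r]$.
\end{lemma}

\subsection{Boxes}

Part (a) below follows from $s$ applications of the Cauchy--Schwarz inequality.
Part (b) is a theorem of Erd\H os~\cite{Erdos}.

\begin{lemma}\label{lem:boxes}
Let $|V|=n$, and let $\cB\subseteq V^s$ have density at least $\gamma>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At least $\gamma^{2^s}n^{2s}$ pairs $(x,x')\in V^s\times V^s$ satisfy
$\prod_i\{x_i,x_i'\}\subseteq\cB$.
\item If $1/n\ll\gamma,1/s,1/m$, then $X_1\times\dots\times X_s\subseteq\cB$ for
some $m$-sets $X_1,\dots,X_s$.
\end{enumerate}
\end{lemma}

\subsection{Regularity}

A pair $(A,B)$ of disjoint vertex sets in a graph is \emph{$\xi$-regular} if all
$A'\subseteq A$ and $B'\subseteq B$ with $|A'|\geq\xi|A|$ and $|B'|\geq\xi|B|$ have
edge density within $\xi$ of that of $(A,B)$. We use the degree form of
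Szemer\'edi's Regularity Lemma~\cite{KS}.

\begin{lemma}\label{lem:regularity}
For every $\xi>0$ there is $q$ such that every graph $\Gamma$ of sufficiently
large order $N$ has a spanning subgraph $\Gamma'$ and a vertex partition into a set
$\cU_0$ and at most $q$ clusters of equal size with the following properties. We
have $|\cU_0|\leq\xi N$, and $\deg_{\Gamma'}(x)\geq\deg_\Gamma(x)-2\xi N$ for every
vertex $x$. In $\Gamma'$, each cluster is independent, and each pair of clusters
either spans no edge or is $(\xi/2)$-regular with density greater than $\xi$.
\end{lemma}

The \emph{reduced graph} joins two clusters if $\Gamma'$ has an edge between them.

\section{Large components}\label{sec:components}

In this section we prove Lemma~\ref{lem:component}. Fix a map
$\kappa\colon\Omega^r\to\{0,1,\dots,m\}$ such that any two neighbours with
non-zero values have the same value. Let $X$ be uniform in $\Omega^r$, and suppose
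that $\Prob(\kappa(X)=0)\leq\eta$. For $0\leq j\leq r$, define
\[
\phi_j=\Exp\sum_{a=1}^m\Prob(\kappa(X)=a\mid X_R)^2,
\]
where the expectation is over a uniformly random $j$-set $R\subseteq[r]$ and over
$X_R$. Equivalently, $\phi_j=\Prob(\kappa(X)=\kappa(X')\neq0)$, where $X'$ is
obtained from $X$ by resampling the coordinates outside $R$.

Comparing boundaries with stability under resampling is a familiar method on the
hypercube; see for example~\cite{EKLM}. There the stability of small sets is
controlled by hypercontractivity, which has no uniform analogue for large
$\Omega$. Lemma~\ref{lem:growth} will take its place. We begin with the lower
bound.

\begin{lemma}\label{lem:stable}
For $1\leq t\leq r$, we have $\phi_{r-t}\geq1-(2+4K\sqrt t)\eta$.
\end{lemma}

\begin{proof}
Fix $R$, and let $J=[r]\setminus R$, so $|J|=t$. Split $[m]$ into two groups, and
let $A,B\subseteq\Omega^r$ be their preimages under $\kappa$. For
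$\omega\in\{0,1\}^J$, let $X^\omega$ agree with $X'$ at the coordinates $i\in J$
with $\omega_i=1$, and with $X$ elsewhere. Given $X$ and $X'$, let $\sigma_A$,
$\sigma_B$ and $\sigma_0$ be the proportions of $\omega$ for which $X^\omega$ lies
in $A$, $B$ and $\kappa^{-1}(0)$, respectively. No point of $A$ has a neighbour in
$B$, so Lemma~\ref{lem:harper} gives
$\min\{\sigma_A,\sigma_B\}\leq K\sqrt t\,\sigma_0$.

Let $\bar\omega$ be the antipode of $\omega$. The proportion of $\omega$ for which
one of $X^\omega,X^{\bar\omega}$ lies in $A$ and the other in $B$ is at most
$2\min\{\sigma_A,\sigma_B\}$. Each pair $(X^\omega,X^{\bar\omega})$ is distributed
as $(X,X')$, and $\Exp\sigma_0\leq\eta$. So $\kappa(X)$ and $\kappa(X')$ lie in
different groups with probability at most $2K\sqrt t\,\eta$. A random split
separates two distinct values with probability $1/2$. Hence $\kappa(X)$ and
$\kappa(X')$ are distinct and non-zero with probability at most $4K\sqrt t\,\eta$.
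Finally, the probability that one of them is zero is at most $2\eta$.
\end{proof}

The upper bound adapts the entropy proof of Chang's inequality~\cite{IMR}. The
point is that revealing one coordinate can raise the probability of a non-zero
value by no more than the probability of the value zero.

\begin{lemma}\label{lem:growth}
For $0\leq j<r$, we have
\[
\phi_{j+1}-\phi_j\leq\frac{2}{r-j}
\Bigl(\phi_j\log\frac1{\phi_j}+\eta\log(m+1)\Bigr).
\]
\end{lemma}

\begin{proof}
Condition on a $j$-set $R$ and on $X_R$, and write $p_a$ for the conditional
probability that $\kappa(X)=a$. Fix $a\in[m]$ with $p_a>0$. For $i\notin R$ and
$x\in\Omega$, put
\[
g_i(x)=\Prob(\kappa(X)=a\mid X_R,\ X_i=x)/p_a.
\]
If replacing the $i$th coordinate of a point by $x$ gives a point of value $a$,
then the original point has value $a$ or $0$. Hence $g_i\leq b$, where
$b=(p_a+p_0)/p_a$.

The function $g_i$ is the density, with respect to the uniform distribution, of
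$X_i$ conditioned further on $\kappa(X)=a$. So $\Exp g_i=1$, and subadditivity of
entropy gives $\sum_{i\notin R}\Exp[g_i\log g_i]\leq\log(1/p_a)$. By Taylor's
theorem, $u\log u\geq(u-1)+(u-1)^2/(2b)$ for $0\leq u\leq b$. Therefore
\begin{equation}\label{eq:level}
\sum_{i\notin R}\Var(p_ag_i)\leq2p_a(p_a+p_0)\log(1/p_a).
\end{equation}

Let $\Phi=\sum_{a\in[m]}p_a^2$. When we reveal a uniformly chosen further
coordinate, the expected increase of $p_a^2$ is the left side of~\eqref{eq:level}
divided by $r-j$. Jensen's inequality with weights $p_a^2/\Phi$ gives
$\sum_{a\in[m]}p_a^2\log(1/p_a)\leq\Phi\log(1/\Phi)$. Moreover,
$\sum_{a\in[m]}p_a\log(1/p_a)\leq\log(m+1)$. So the expected increase of $\Phi$ is
at most
\[
\frac2{r-j}\bigl(\Phi\log(1/\Phi)+p_0\log(m+1)\bigr).
\]
Now average over $R$ and $X_R$, using $\Exp\Phi=\phi_j$, $\Exp p_0\leq\eta$ and the
concavity of $u\log(1/u)$.
\end{proof}

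\begin{proof}[Proof of Lemma~\ref{lem:component}]
Choose absolute constants $c_0\ll1/r_0\ll1/K$. Two independent uniform points are
joined by a walk through $r+1$ uniform points, obtained by changing one coordinate
at a time. So they lie in the same component of $\Omega^r\setminus Z$ with
probability at least $1-(r+1)\eta$, and some component has at least this density.
This proves the lemma for $r<r_0$.

Let $r\geq r_0$. As $2\eta\leq r^{-1/3}$, we may suppose for a contradiction that
every component has density at most $r^{-1/3}$. Merge the components into
$m\leq r-1$ groups, each of density at most $2r^{-1/3}$. Let $\kappa$ be zero on
$Z$ and record the group elsewhere. Put $h=\lfloor r/2\rfloor$.

We first bound $\phi_h$ from above. Let $y_j=\max\{\phi_j,r^{-1/4}\}$ and
$\ell_j=\log(e/y_j)\geq1$. Since $\phi_0\leq2r^{-1/3}$, we have $y_0=r^{-1/4}$. The
function $u\log(e/u)$ increases on $[0,1]$, and $\eta\log r\leq r^{-1/4}$. So for
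$j<h$, Lemma~\ref{lem:growth} gives $y_{j+1}\leq y_j(1+8\ell_j/r)$, and thus
$\ell_{j+1}\geq(1-8/r)\ell_j$. Consequently,
\begin{equation}\label{eq:upper}
\log(e/\phi_h)\geq\ell_h\geq e^{-5}\ell_0\geq(\log r)/600.
\end{equation}

For a lower bound, put $L=\lfloor(\log r)/1000\rfloor$ and $t=\lceil r/L\rceil$.
Then $\sqrt t\,\eta=O(c_0)$, so $\phi_{r-t}\geq3/4$ by Lemma~\ref{lem:stable}.
Apply Lemma~\ref{lem:efron} to the indicator function of each group and add up the
results. We obtain $w_T\geq0$ with $\sum_Tw_T\leq1$ and
\[
\phi_j=\sum_{|T|\leq j}w_T\prod_{i=0}^{|T|-1}\frac{j-i}{r-i}
\qquad\text{for all }j.
\]
For $j=r-t$ and $|T|>L$, the product is at most $(1-t/r)^L\leq1/e$. Hence
$\sum_{|T|\leq L}w_T\geq3/4-1/e\geq1/4$. For $j=h$ and $|T|\leq L$, every factor is
at least $1/4$. So $\phi_h\geq4^{-L-1}$, which gives
$\log(e/\phi_h)\leq3+(\log r)/700$. This contradicts~\eqref{eq:upper}.
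\end{proof}

\section{Geometric observations}\label{sec:geometry}

We write $\ast$ for the join of simplicial complexes. The join of two piecewise
linear (PL) spheres is a PL sphere. In particular, this applies to a
\emph{suspension}, which is a join with two isolated points. It follows that the
complete $k$-partite $k$-graph with parts of size two is a PL sphere. We call it an
\emph{octahedron}. As in~\cite{ILMPS}, we combine complexes by gluing.

\begin{remark}\label{rmk:glue}
Let $\mathcal K$ be a triangulation of a manifold $\cM$, and let $S$ be a PL
$(k-1)$-sphere. Suppose that their vertex sets intersect exactly in a common facet
$F$. Then the facets of $\mathcal K$ and $S$ other than $F$ form a triangulation of
$\cM$ on $V(\mathcal K)\cup V(S)$. Indeed, $F$ is replaced by a ball with the same
boundary.
\end{remark}

The next lemma is the only place where we need $k\geq4$. The idea of fitting
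quadratically many cells into a join of two one-dimensional complexes also appears
in work of Nevo, Santos, and Wilson~\cite{NSW} on counting spheres.

\begin{lemma}\label{lem:flexible}
Let $k\geq4$, $m\geq3$ and $0\leq j\leq m(m-2)$. Let $G$ be a complete $k$-partite
$k$-graph with parts of size $m+j,m,m,m,2,\dots,2$. Then any two disjoint edges of
$G$ are facets of a spanning PL sphere in $G$.
\end{lemma}

\begin{proof}
The automorphisms of $G$ act transitively on pairs of disjoint edges, so it is
enough to find a spanning PL sphere with two disjoint facets. By taking
suspensions, we may assume that $k=4$.

Let $Q$ be the cycle on $\bZ_{2m}$, drawn as a regular polygon. For
$0\leq i<m$, consider the $m-2$ parallel chords $\{i-s,i+1+s\}$ with
$1\leq s\leq m-2$. The ends of each have sum $2i+1$. So every chord joins an odd
vertex to an even one, and different $i$ give disjoint families of chords. Select
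any $j$ of these $m(m-2)$ chords. For each $i$, dissect the polygon along the
selected chords of the $i$th family, and triangulate each region as a cone with a
new apex. This gives triangulated discs $D_0,\dots,D_{m-1}$ with boundary $Q$, any
two of which meet exactly in $Q$. There are $m+j$ apexes in total.

Take further vertices $b_i$ for $i\in\bZ_m$, and let
\[
S=\bigcup_{i\in\bZ_m}(b_i\ast D_i)\cup(b_{i+1}\ast D_i).
\]
Every facet of $S$ consists of an apex, some $b_i$, an odd vertex of $Q$ and an
even vertex of $Q$. So $S$ is isomorphic to a spanning subgraph of $G$.

For each $i$, choose a PL homeomorphism from $D_i$ to a cone $a_i\ast Q$ that is
the identity on $Q$. These maps extend to the joins and agree on the overlaps.
Together they form a PL homeomorphism from $S$ to the join of $Q$ with the cycle
$b_0a_0b_1a_1\dots b_{m-1}a_{m-1}$, which is a $3$-sphere. Finally, $b_0$ together
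with the triangle of $D_0$ on $\{0,1\}$, and $b_1$ together with the triangle of
$D_1$ on $\{2,3\}$, are disjoint facets.
\end{proof}

\section{Allocation}\label{sec:allocation}

It remains to prove Lemma~\ref{lem:allocation}.

\subsection{Connecting edges by octahedra}

For a $k$-graph $H$, let $\Gamma(H)$ be the graph on the $k$-subsets of $V(H)$ in
which two sets are joined if they are disjoint edges of a common octahedron in
$H$. A \emph{tube} is a path in $\Gamma(H)$ whose members are pairwise disjoint.

\begin{lemma}\label{lem:tubes}
For all $k$ and $0<\alpha<1$ there are $q$ and $\zeta>0$ such that every $k$-graph
$H$ of sufficiently large order $n$ has disjoint, possibly empty, classes
$E_1,\dots,E_q\subseteq E(H)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All but at most $2\alpha^2n^{k+1}$ pairs of adjacent edges lie in a common
class.
\item Let $e$ and $f$ be disjoint edges in the same class, and let
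$W\subseteq V(H)$ with $|W|\leq\zeta n$. Then there is a tube from $e$ to $f$ with
at most $q+2$ inner members, all of them disjoint from $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma(H)$, $N=\binom nk$ and $\gamma=\frac12(\alpha^2)^{2^{k+1}}$.
Call a pair of adjacent edges of $H$ \emph{poor} if it has fewer than $\gamma N$
common neighbours in $\Gamma$. We claim that at most $\alpha^2n^{k+1}$ pairs are
poor.

Suppose not. Let $\cB$ be the set of tuples $(x,u,v)$, where $x\in V(H)^{k-1}$, for
which $(x,u)$ and $(x,v)$ form a poor pair. Then $\cB$ has density at least
$\alpha^2$. Of the pairs of tuples counted by Lemma~\ref{lem:boxes}(a), only
$O(n^{2k+1})$ involve a repeated vertex. So some $(x,u,v)\in\cB$ spans a box in
$\cB$, on $2k+2$ distinct vertices, with at least $\gamma n^{k+1}$ tuples
$(x',u',v')$. For each of them, $(x',u')$ is a common neighbour of $(x,u)$ and
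$(x,v)$ in $\Gamma$. A $k$-set arises in this way at most $k!\,n$ times, so there
are at least $\gamma N$ common neighbours. This contradiction proves the claim.

Apply Lemma~\ref{lem:regularity} to $\Gamma$ with $\xi=\gamma/10$, and let
$h\geq N/(2q)$ be the size of the clusters. For each component of the reduced
graph, form a class from those members of its clusters that have degree at least
$\gamma N$ in $\Gamma$. These members are edges of $H$.

Consider a pair of adjacent edges that is not poor and has no member in $\cU_0$.
It has at least $(\gamma-5\xi)N>0$ common neighbours in $\Gamma'$ outside $\cU_0$,
so it lies in one class. At most $\xi N\cdot kn\leq\alpha^2n^{k+1}$ adjacent pairs
have a member in $\cU_0$. This proves (a).

For (b), note that each of $e$ and $f$ has at least $(\gamma-3\xi)N\geq\xi N$
neighbours in $\Gamma'$ outside $\cU_0$, and hence at least $\xi h$ in some cluster
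of its component. So there is a walk $\cU_1,\dots,\cU_p$ in the reduced graph with
$2\leq p\leq q+2$ such that $e$ has at least $\xi h$ neighbours in $\cU_1$ and $f$
has at least $\xi h$ neighbours in $\cU_p$. Let $A_p$ be the neighbourhood of $f$
in $\cU_p$. For $i=p-1,\dots,1$, let $A_i$ be the set of members of $\cU_i$ with at
least $\xi^2h/2$ neighbours in $A_{i+1}$. By regularity and induction,
$|A_i|\geq(1-\xi/2)h$ for $i<p$. In particular, $e$ has at least $\xi h/2$
neighbours in $A_1$.

Starting from $e$, we now step through $A_1,\dots,A_p$ and then to $f$. At each of
the first $p$ steps there are at least $\xi^2h/2$ choices. At most
$(\zeta n+k(q+4))n^{k-1}$ of them meet $W$, $e$, $f$ or an earlier choice. This is
less than $\xi^2h/2$ if $\zeta$ is small and $n$ is large, so we obtain the
required tube.
\end{proof}

\subsection{Covering the vertices}

\begin{proof}[Proof of Lemma~\ref{lem:allocation}]
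We may assume that $\eps<1$. Apply Lemma~\ref{lem:tubes} with $\alpha=\eps/6$ to
obtain $q$, $\zeta$ and $E_1,\dots,E_q$. Give a $(k-1)$-set $S$ colour $a\in[q]$
if, among the edges containing $S$, at least $\alpha n$ lie in $E_a$ and fewer than
$\alpha n$ do not. There is at most one such $a$. If there is none, give $S$ colour
$0$.

\emph{Few edges lie in $H_0$.}
Call a pair $(S,e)$, with $S$ a $(k-1)$-subset of an edge $e$, a \emph{defect}
unless $S$ has a colour $a\in[q]$ and $e\in E_a$. Every edge of $H_0$ occurs in a
defect. A set $S$ with a non-zero colour, or with degree less than $2\alpha n$,
occurs in at most $2\alpha n$ defects. For any other $S$, each class misses at
least $\alpha n$ of the edges containing $S$. So every edge $e\supseteq S$ is in at
least $\alpha n$ adjacent pairs that have intersection $S$ and do not lie in a
common class. By Lemma~\ref{lem:tubes}(a), the number of defects is at most
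\[
2\alpha n\cdot n^{k-1}+\frac{2\cdot2\alpha^2n^{k+1}}{\alpha n}=\eps n^k.
\]
This proves (i).

\emph{Choosing the pieces.}
Fix $a\in[q]$ with $V_a(\beta)\neq\varnothing$. By decreasing $\zeta$, we may
assume that $\zeta\leq\alpha\beta/(2k)$. Choose $1/n\ll1/m\ll\zeta,1/q,1/k$, and
put
\[
t=m(m-2)\qquad\text{and}\qquad s=\lceil2t/(\alpha\beta)\rceil.
\]
For $v\in V_a(\beta)$ and $W\subseteq V(H)$, let $\cL_v(W)$ be the set of tuples
$(x_1,\dots,x_k)\in E_a$ that avoid $W$ and satisfy $(v,x_2,\dots,x_k)\in E(H)$.
Every set of colour $a$ lies in at least $\alpha n$ edges of $E_a$. Hence
\begin{equation}\label{eq:many}
|\cL_v(W)|\geq(\alpha\beta-k\zeta)n^k\geq\alpha\beta n^k/2
\qquad\text{whenever }|W|\leq\zeta n.
\end{equation}

The barycentric subdivision of a triangulation of $\cM$ is $k$-partite.
By~\eqref{eq:many} and Lemma~\ref{lem:boxes}(b), the class $E_a$ contains a copy
$\mathcal K_0$ of it. Let $f_0$ be a facet of $\mathcal K_0$. We maintain a set $W$
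of \emph{compulsory} vertices, starting with $W=V(\mathcal K_0)$, and we partition
$V_a(\beta)$ into sets $T_1,T_2,\dots$. The sets $T_i$ are allowed to meet $W$. As
long as some vertices of $V_a(\beta)$ are not yet assigned to a set, we carry out
the following as step $i$.

\begin{enumerate}[label=(\arabic*)]
\item Suppose that at least $s$ vertices are unassigned, and take $s$ of them.
By~\eqref{eq:many}, a uniformly random $k$-tuple lies on average in at least $t$ of
their sets $\cL_v(W)$. Since $\binom xt\geq x-t+1$ for all integers $x\geq0$, some
$t$ of these sets have at least $n^k/\binom st$ tuples in common. Let $T_i$ consist
of the corresponding $t$ vertices. If fewer than $s$ vertices are unassigned, let
$T_i$ consist of one of them.
\item By Lemma~\ref{lem:boxes}(b), there are sets $X_1^i,\dots,X_k^i$ of sizes
$m,m,m,m,2,\dots,2$ whose product lies in $\cL_v(W)$ for every $v\in T_i$. They are
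pairwise disjoint, because all tuples in their product are edges. Add these sets
to $W$, and choose two disjoint edges $e_i,f_i\in E_a$ from their product.
\item By Lemma~\ref{lem:tubes}(b), there is a tube from $f_{i-1}$ to $e_i$ with at
most $q+2$ inner members, all of which avoid $W$. Add their vertices to $W$.
\end{enumerate}

There are at most $n/t+s$ steps, and each adds at most $k(m+q+2)$ vertices to $W$.
Since $t=m(m-2)$, we have throughout
\[
|W|\leq|V(\mathcal K_0)|+(n/t+s)\,k(m+q+2)\leq\zeta n.
\]
So every step can be carried out.

\emph{Gluing the pieces.}
Let $W$ now denote the final set of compulsory vertices. For each $i$, the sets
\[
X_1^i\cup(T_i\setminus W),\quad X_2^i,\quad\dots,\quad X_k^i
\]
are the parts of a complete $k$-partite subgraph of $H$. As $|T_i\setminus W|\leq
m(m-2)$, Lemma~\ref{lem:flexible} gives a PL sphere $S_i$ that spans this subgraph
and has $e_i$ and $f_i$ as facets. The complex $\mathcal K_0$, the spheres $S_i$
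and the inner members of all tubes are pairwise vertex-disjoint.

Start with $\mathcal K_0$. For $i=1,2,\dots$, attach in order the octahedra along
the tube from $f_{i-1}$ to $e_i$, and then attach $S_i$. Each new sphere meets the
current complex exactly in a common facet. The facet needed for the next
attachment is a different facet of the new sphere, so it survives the gluing. By
Remark~\ref{rmk:glue}, the result is a copy of $\cM$ in $H$. Its vertex set is
$W\cup\bigcup_iT_i$, which contains $V_a(\beta)$. This proves (ii).
\end{proof}

\end{document}
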